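\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\unif}{\mathrm{unif}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

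\begin{document}

\title{The simplex of KMS states on a uniform Roe algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braga and Exel found $2^{2^{\aleph_0}}$ extreme KMS states on the uniform Roe algebra of the $n$-branching tree at inverse temperature $\log(n)$. We show that for every uniformly locally finite metric space, every diagonal flow and every inverse temperature, the number of extreme KMS states is $0$, $1$ or $2^{2^{\aleph_0}}$. We then study the simplex of KMS states which vanish on the compacts. If nonempty, it either has the state space of $\ell_\infty/c_0$ as a direct summand or is universal and homogeneous for metrizable simplices, and a condition on weighted F\o lner sets decides which. Under the Continuum Hypothesis, every simplex of the second kind is affinely homeomorphic to the simplex of Banach limits. This applies at the critical temperature of the branching trees and of all infinite finitely generated exact groups. For $n\geq 2$, the critical simplex of the $n$-branching tree does not depend on $n$, and whether it is affinely homeomorphic to the simplex of Banach limits is independent of ZFC.
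\end{abstract}

\maketitle

\section{Introduction}

The uniform Roe algebra of a metric space is a $\mathrm C^*$-algebra which records the large scale geometry of the space (\cite{Roe}), and it also serves as an algebra of observables in mathematical physics. Braga and Exel began the study of its equilibrium states in \cite{BE}. Their main example is the $n$-branching tree, where they found a phase transition and counted the extreme KMS states at the critical temperature.

Two questions are left open by this example. The first is whether the count is special to trees. The second is what the set of KMS states actually is: it is a Choquet simplex, and the number of extreme points says little about a simplex. We address both questions for arbitrary spaces. Let us first recall the setting.

\subsection{Flows and KMS states}
Let $(X,d)$ be an infinite metric space which is \emph{uniformly locally finite} (\emph{u.l.f.}), i.e., $\sup_x|B(x,r)|<\infty$ for all $r$. Its \emph{uniform Roe algebra} $\cstu(X)$ is the norm closure of the bounded operators on $\ell_2(X)$ whose matrices vanish outside a set of the form $\{(x,y)\mid d(x,y)\leq r\}$. It contains $\ell_\infty(X)$ as its diagonal. A map $h\colon X\to\R$ is \emph{coarse} if $|h(x)-h(y)|$ is bounded on each of these sets, and then $\sigma_{h,t}(b)=e^{ith}be^{-ith}$ is a flow on $\cstu(X)$. A state $\varphi$ is \emph{$(\sigma_h,\beta)$-KMS} if $\varphi(b'\sigma_{h,i\beta}(b))=\varphi(bb')$ for all $b'$ and all analytic $b$.

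Write $K_\beta$ for the set of these states and $K_\beta^\infty$ for those which vanish on the compact operators. By \cite[Theorem 1.6 and Proposition 4.1]{BE}, the only extreme point of $K_\beta$ which can lie outside $K^\infty_\beta$ is the Gibbs state, which exists when $e^{-\beta h}$ is summable.

For the $n$-branching tree $T_n$, whose vertices are the finite words in $\{1,\ldots,n\}$, with $h(x)=|x|$, the main theorem of Braga and Exel \cite[Theorem 1.12]{BE} reads as follows. The set $K_\beta$ is empty for $\beta<\log(n)$ and a singleton for $\beta>\log(n)$. For $\beta=\log(n)$ one has $K_\beta=K_\beta^\infty$, every extreme state lives on a branch, and every branch carries $2^{2^{\aleph_0}}$ of them. The count uses the semigroup structure of $T_n$. For general spaces, \cite[Corollary 4.16]{BE} gives the same count provided some KMS state is faithful on the Higson corona, but no state has this property (Remark \ref{RemFaithful}). To our knowledge, the later work on these flows (\cite{BBE,Braga}) does not return to the structure of $K_\beta$.

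\subsection{Main results}
The following notion lets us treat $K_\beta^\infty$ and the states on a branch at once. A \emph{direction} in $X$ is a decreasing sequence $\cY=(Y_k)_k$ of subsets of $X$ with empty intersection. It determines the closed face
\[K_\beta(\cY)=\{\varphi\in K_\beta\mid \varphi(\chi_{Y_k})=1\text{ for all }k\in\N\}\]
of $K_\beta$. If the sets $Y_k$ are cofinite, this face is $K_\beta^\infty$. If $Y_k$ consists of the words which start with the first $k$ letters of a branch of $T_n$, it is the set of KMS states on that branch.

Put $w=e^{-\beta h}$. For $F\subseteq X$, let $w(F)=\sum_{x\in F}w(x)$ and $\partial_rF=\{x\in F\mid d(x,X\setminus F)\leq r\}$.

\begin{definition}
A sequence $(F_j)_j$ of nonempty finite subsets of $X$ is a \emph{F\o lner sequence along $\cY$} if, for all $r$ and $k$,
\[w(\partial_rF_j)+w(F_j\setminus Y_k)=o(w(F_j)).\]
It is \emph{divisible} if there are partitions $\cG_j$ of $F_j$ such that, for all $r$,
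\[\max_{G\in\cG_j}w(G)+\sum_{G\in\cG_j}w(\partial_rG)=o(w(F_j)).\]
\end{definition}

The counting problem has the same answer for all spaces.

\begin{theorem}\label{ThmCount}
Let $X$ be an infinite u.l.f.\ metric space, $h\colon X\to\R$ a coarse map, $\beta\in\R$, and $\cY$ a direction in $X$. The following are equivalent.
\begin{enumerate}
\item $K_\beta(\cY)$ is nonempty.
\item There is a F\o lner sequence along $\cY$.
\item $K_\beta(\cY)$ contains exactly $2^{2^{\aleph_0}}$ extreme $(\sigma_h,\beta)$-KMS states.
\end{enumerate}
In particular, the number of extreme $(\sigma_h,\beta)$-KMS states on $\cstu(X)$ is $0$, $1$ or $2^{2^{\aleph_0}}$.
\end{theorem}

We now turn to the simplex itself. By a \emph{simplex} we mean a nonempty compact Choquet simplex $K$, and $A(K)$ is its space of continuous affine real functions. A closed face $K'$ is a \emph{direct summand} if $K$ is the convex hull of $K'$ and a closed face, possibly empty, disjoint from $K'$. A \emph{factor map} between simplices is a continuous affine surjection which sends extreme points to extreme points. The next definition is modelled on Parovi\v cenko's characterization of the Stone--\v Cech remainder of $\N$ (\cite{Par}).

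\begin{definition}
A simplex $K$ with $|A(K)|=2^{\aleph_0}$ is a \emph{Parovi\v cenko simplex} if it has the following two properties.
\begin{itemize}
\item[(P1)] Every countable subset of $A(K)$ factors through a factor map from $K$ onto a metrizable simplex.
\item[(P2)] If $L$ and $M$ are metrizable simplices and $\pi\colon K\to M$ and $\rho\colon L\to M$ are factor maps, there is a factor map $\tilde\pi\colon K\to L$ with $\rho\circ\tilde\pi=\pi$.
\end{itemize}
\end{definition}

Taking $M$ to be a point, one sees that every metrizable simplex is a factor of such a $K$. Our main result is a dichotomy.

\begin{theorem}\label{ThmMain}
Let $X$, $h$, $\beta$ and $\cY$ be as in Theorem \ref{ThmCount}, and suppose that $K_\beta(\cY)\neq\emptyset$.
\begin{enumerate}
\item If every F\o lner sequence along $\cY$ is divisible, then $K_\beta(\cY)$ is a Parovi\v cenko simplex.
\item Otherwise, $K_\beta(\cY)$ has a direct summand affinely homeomorphic to the state space of $\ell_\infty/c_0$, and it is not a Parovi\v cenko simplex.
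\end{enumerate}
\end{theorem}

Both theorems are proved in ZFC. Under the Continuum Hypothesis (CH) there is only one Parovi\v cenko simplex. Let $\fB$ be the simplex of Banach limits, i.e., of shift invariant states on $\ell_\infty$.

\begin{corollary}\label{CorCH}
Assume CH. Then $K_\beta(\cY)$ is affinely homeomorphic to $\fB$ if and only if F\o lner sequences along $\cY$ exist and are all divisible.
\end{corollary}

We do not classify the simplices in case (2). Continuum many different ones occur (Remark \ref{RemMany}).

\subsection{Applications}
Divisibility is automatic in the examples closest to the tree.

\begin{theorem}\label{ThmGraphs}
Let $X$ be an infinite connected graph of bounded degree, $x_0\in X$, and $h=d(\cdot,x_0)$.
\begin{enumerate}
\item If $X$ has Yu's property A and $\beta\geq0$, then every nonempty $K_\beta(\cY)$ is a Parovi\v cenko simplex.
\item Let $X$ be a Cayley graph of a finitely generated group, and let $\omega=\lim_r\frac1r\log|B(x_0,r)|$. For $\beta>\omega$, the Gibbs state is the only KMS state. For $\beta=\omega$, all KMS states vanish on the compacts and $2^{2^{\aleph_0}}$ of them are extreme. If the group is exact, $K_\omega$ is a Parovi\v cenko simplex.
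\end{enumerate}
\end{theorem}

Finally, we return to the trees. Let $\fB_n$ be the simplex of all $(\sigma_h,\log(n))$-KMS states on $\cstu(T_n)$, where $h(x)=|x|$. Thus $\fB_1=\fB$.

\begin{theorem}\label{ThmTrees}
Let $n\geq2$.
\begin{enumerate}
\item $\fB_n$ is a Parovi\v cenko simplex, and so is its face over each branch. Under CH, all of these are affinely homeomorphic to $\fB$.
\item $\fB_n$ is affinely homeomorphic to $\fB_2$.
\item Under Todor\v cevi\'c's Open Colouring Axiom OCA and Martin's Axiom $\mathrm{MA}_{\aleph_1}$, the simplex $\fB_n$ is not affinely homeomorphic to $\fB$.
\end{enumerate}
Hence, if ZFC is consistent, it does not decide whether $\fB_n$ and $\fB$ are affinely homeomorphic. In particular, CH cannot be dropped from Corollary \ref{CorCH}.
\end{theorem}

Several ideas are borrowed. Theorem \ref{ThmCount} adapts the convexity argument of Day and Namioka (\cite{Nam}) and Chou's use of disjoint F\o lner sets (\cite{Chou}). For the geometry of simplices of invariant means on groups, see \cite{Tal}. The weighted F\o lner condition, without a direction, is the weighted amenability which Okuda and Shioya characterize homologically in \cite{OS}. Indivisible F\o lner sequences lead to weighted asymptotic expanders, from which we extract expanders as in \cite{KLVZ}. Proposition \ref{PropGamma} is an analogue of uniform property $\Gamma$ (\cite{CETWW}). The use of almost invariant partitions to map into a tail equivalence relation goes back to Jones and Schmidt (\cite{JS}); here it has to be done for all KMS states simultaneously. Theorem \ref{ThmTrees}(3) rests on lifting theorems of Farah (\cite{Far}) and of De Bondt and Vignati (\cite{DV}).

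\section{Basics on KMS states and F\o lner sets}

\begin{assumption}\label{Ass}
We fix $X$, $h$, $\beta$ and $\cY$ as in Theorem \ref{ThmCount} and put $K=K_\beta(\cY)$. F\o lner sequences are taken along $\cY$. We let $a=\sum_{k\geq1}2^{-k}\chi_{X\setminus Y_k}$, so that $0<a\leq1$.
\end{assumption}

From now on functions and functionals are real, finite dimensional spaces $\R^V$ carry the $\ell_1$-norm, and $\mu(A)$ means $\mu(\chi_A)$. We refer to \cite{Alf} for compact convex sets. Bauer's maximum principle and compactness give the following fact, which we use often.
\begin{itemize}
\item[(B)] If a decreasing sequence of nonnegative upper semicontinuous convex functions on a compact convex set has limit less than $t$ at every extreme point, then the maxima of these functions are eventually less than $t$.
\end{itemize}

\subsection{KMS states as reversible means}
A \emph{transport} is a map $\tau\colon X\times X\to\R$ such that $\tau(x,y)/w(x)$ is bounded and $d$ is bounded on the support of $\tau$. Put
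\[\dv\tau(x)=\frac1{w(x)}\sum_y\big(\tau(x,y)-\tau(y,x)\big).\]
By \cite[Theorems 1.5 and 2.5]{BE}, restriction to the diagonal identifies $K_\beta$ with the states $\mu$ on $\ell_\infty(X)$ such that $\mu(f(A))=\mu(\chi_A\cdot(w\circ f)/w)$ for every partial translation $f$, i.e., every injection $f\colon A\subseteq X\to X$ with $\sup_xd(x,f(x))<\infty$. The support of a transport is covered by finitely many graphs of partial translations. So a state $\mu$ lies in $K_\beta$ if and only if
\begin{equation}\label{EqDiv}
\mu(\dv\tau)=0\ \text{ for all transports }\tau.
\end{equation}

We encode this in one Markov chain. Let $N_r=\sup_x|B(x,r)|$, with closed balls, and for $x\neq y$ put
\[c(x,y)=\min\{w(x),w(y)\}\sum_{r\in\N,\ r\geq d(x,y)}\frac{2^{-r-1}}{N_r}.\]
Define $c(x,x)$ by $\sum_yc(x,y)=w(x)$, and let $Q(x,y)=c(x,y)/w(x)$. Then $c$ is symmetric and, for all $r\in\N$,
\begin{equation}\label{EqQ}
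Q(x,x)\geq\tfrac12,\qquad \inf_{d(x,y)\leq r}Q(x,y)>0,\qquad \sum_{y:\,d(x,y)>r}Q(x,y)\leq2^{-r}.
\end{equation}
We write $Qf(x)=\sum_yQ(x,y)f(y)$. A set in an argument of $c$ or $Q$ indicates summation over that set.

For $\mu\in\ell_\infty(X)^*$ and bounded $g\colon X\times X\to\R$, let
\[\E_\mu(g)=\mu\Big(x\mapsto\sum_yQ(x,y)g(x,y)\Big)\quad\text{and}\quad g^t(x,y)=g(y,x).\]
Call $\mu$ \emph{reversible} if $\E_\mu(g)=\E_\mu(g^t)$ for all $g$. Since $\E_\mu(g-g^t)=\mu(\dv(cg))$, \eqref{EqDiv} and \eqref{EqQ} show that $K$ is the set of reversible states with $\mu(a)=0$.

The map $\mu\mapsto\E_\mu$ is positive and isometric, so it preserves Jordan decompositions. Hence the reversible functionals form a sublattice of $\ell_\infty(X)^*$. Those which vanish on $a\ell_\infty(X)$ form a weak$^*$-closed sublattice, which is the span of $K$. Therefore $K$ is a simplex if it is nonempty and, by the Banach--Dieudonn\'e theorem, every element of $A(K)$ is of the form $\mu\mapsto\mu(f)$ with $f\in\ell_\infty(X)$.

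We regard $\mu\in K$ as a measure on the Stone--\v Cech compactification of $X$. By reversibility and \eqref{EqQ}, $Q$ induces a self-adjoint operator on $L_2(\mu)$ with spectrum in $[0,1]$. The same holds on $\ell_2(X,w)$.

\begin{lemma}\label{LemFixed}
Let $\mu\in K$. If $\phi\in L_2(\mu)$, $0\leq\phi\leq1$ and $Q\phi=\phi$, then $\phi\mu\in\R_+K$. If $\mu$ is extreme, then every such $\phi$ is constant, and $Q^nf\to\mu(f)$ in $L_2(\mu)$ for all $f\in\ell_\infty(X)$.
\end{lemma}

\begin{proof}
For $f\in\ell_\infty(X)$ we have
\[|\E_{f\mu}(g-g^t)|=\big|\E_\mu\big((f(x)-f(y))g(x,y)\big)\big|\leq\|g\|_\infty\big(2\langle(1-Q)f,f\rangle\big)^{1/2}.\]
Letting $f\to\phi$ shows that $\phi\mu$ is reversible, and so is $(1-\phi)\mu$. This gives the claims about $\phi$. By the spectral theorem, $Q^nf$ converges to a fixed vector, which lies between $0$ and $1$ if $f$ does.
\end{proof}

For a map $\zeta$ from $X$ to any set, put
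\[b_\zeta(x)=Q(x,\{y\mid\zeta(y)\neq\zeta(x)\})\quad\text{and}\quad\partial_\mu\zeta=\mu(b_\zeta).\]
If $\zeta$ is a function of $(\zeta',\zeta'')$, then $\partial_\mu\zeta\leq\partial_\mu\zeta'+\partial_\mu\zeta''$. If $\zeta$ has finite range, $\cL_\mu(\zeta)$ denotes its law, i.e., the probability vector $(\mu(\zeta=z))_z$. The point mass at $z$ is written $[z]$.

\begin{lemma}\label{LemMix}
Let $K'$ be a closed face of $K$ and let $\phi\colon X\to\R^N$ be bounded, with $\|\mu(\phi)\|<\eps$ for all $\mu\in K'$.
\begin{enumerate}
\item For all large $n$, we have $\mu(\|Q^n\phi\|)<\eps$ for all $\mu\in K'$.
\item There is $\eta>0$ such that $\sum_z\|\mu(\phi\chi_{\{\zeta=z\}})\|<\eps$ whenever $\mu\in K'$, $\zeta$ has finite range, and $\partial_\mu\zeta\leq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\mu\mapsto\mu(\|Q^n\phi\|)$ decrease with $n$, and at extreme points they tend to $\|\mu(\phi)\|$. So (1) follows from (B). The sum in (2) equals $\mu(\langle\phi,s\rangle)$ for some $s\colon X\to\{\pm1\}^N$ which is a function of $\zeta$, and
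\begin{align*}
\mu(\langle\phi,s\rangle)&=\mu(\langle Q^n\phi,s\rangle)+\sum_{i<n}\mu(\langle Q^i\phi,s-Qs\rangle)\\
&\leq\mu(\|Q^n\phi\|)+2n\sup_x\|\phi(x)\|\,\partial_\mu\zeta.\qedhere
\end{align*}
\end{proof}

In particular, if $\mu$ is extreme and $\alpha$ is a fixed map with finite range, then taking $\phi=[\alpha]-\cL_\mu(\alpha)$ gives
\begin{equation}\label{EqIndep}
\|\cL_\mu(\zeta,\alpha)-\cL_\mu(\zeta)\otimes\cL_\mu(\alpha)\|\to0\quad\text{as }\partial_\mu\zeta\to0.
\end{equation}

\subsection{Counting extreme KMS states}
For $F\subseteq X$ of finite weight, put
\[\partial F=c(F,X\setminus F)\quad\text{and}\quad D(F)=\partial F+\sum_Faw.\]
For $F$ finite and nonempty, let $\mu_F(f)=\sum_Ffw/w(F)$, and call $F$ \emph{$\delta$-F\o lner} if $D(F)\leq\delta w(F)$. By \eqref{EqQ} there are constants $C_r$ with
\begin{equation}\label{EqCompare}
C_r^{-1}w(\partial_rF)\leq\partial F\leq w(\partial_rF)+2^{-r}w(F).
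\end{equation}
So $(F_j)_j$ is a F\o lner sequence exactly when $D(F_j)=o(w(F_j))$.

\begin{lemma}\label{LemDual}
Let $f\in\ell_\infty(X)$.
\begin{enumerate}
\item If $(F_j)_j$ is a F\o lner sequence, all cluster points of $(\mu_{F_j})_j$ lie in $K$.
\item If there is $\lambda\geq0$ with $\sum_Ffw\leq\lambda D(F)$ for all finite $F$, then $\mu(f)\leq0$ for all $\mu\in K$.
\item For $\mu\in K$ and $\delta>0$, some $\delta$-F\o lner set $F$ has $\mu_F(f)>\mu(f)-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\nabla\colon\ell_1(X)\to\ell_1(X\times X)$ by $\nabla\xi(x,y)=\xi(x)Q(x,y)-\xi(y)Q(y,x)$. Then $\langle\nabla\xi,g\rangle=\E_\xi(g-g^t)$ and
\[\|\nabla(uw)\|=\sum_{x,y}c(x,y)|u(x)-u(y)|.\]
Taking $u=\chi_F$ gives (1).

For (2), let $\xi=uw$ be a finitely supported probability. Integrating the hypothesis over the sets $\{u>t\}$ gives $\xi(f)\leq\lambda(\|\nabla\xi\|+\xi(a))$. Any $\mu\in K$ is the weak$^*$-limit of a net of such $\xi$, and then $\nabla\xi\to0$ weakly. After passing to convex combinations, $\|\nabla\xi\|\to0$, so $\mu(f)\leq0$.

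If (3) failed, (2) would apply to $f'=f-\mu(f)+\delta$ with $\lambda=\|f'\|_\infty/\delta$, although $\mu(f')=\delta$.
\end{proof}

\begin{lemma}\label{LemDisjoint}
Let $\mu_m\in K$ and $A_m\subseteq X$ for $m\in\N$. There is a F\o lner sequence $(F_m)_m$ of pairwise disjoint sets with $\mu_{F_m}(A_m)\geq\mu_m(A_m)-1/m$, such that the map $\iota=\sum_mm\chi_{F_m}$ satisfies $\partial_\mu\iota=0$ for all $\mu\in K$.
\end{lemma}

\begin{proof}
Let $S=F_1\cup\dots\cup F_{m-1}$, and take a $\delta$-F\o lner set $F$ with $\mu_F(A_m)>\mu_m(A_m)-\delta$. Since $a>0$ and $S$ is finite, $\mu_F(S)=O(\delta)$. Put $F'=F\setminus S$ and let $F_m$ minimize $\partial G+w(F'\setminus G)/m$ among all $G\subseteq F'$. The minimum is at most $\partial F'\leq\partial F+w(F\cap S)$. So, if $\delta$ is small, $F_m$ is $1/m$-F\o lner and satisfies the required inequality.

For finite $G\subseteq X$, comparing $F_m$ with $F_m\setminus G$ gives
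\[c(F_m\cap G,X\setminus F_m)\leq c(F_m\cap G,F_m\setminus G)+w(F_m\cap G)/m.\]
Let $f=b_\iota-1/m$ on each $F_m$ and $f=0$ elsewhere. Summing over $m$ yields $\sum_Gfw\leq\partial G$, so $\mu(f)\leq0$ for $\mu\in K$. As $\mu$ vanishes on $c_0(X)$, the set of pairs with $0\neq\iota(x)\neq\iota(y)$ is $\E_\mu$-null. Reversibility now gives $\partial_\mu\iota=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCount}]
Lemma \ref{LemDual} shows that (1) and (2) are equivalent, and (3) implies (1). Suppose $K\neq\emptyset$ and take a disjoint F\o lner sequence $(F_m)_m$. For a nonprincipal ultrafilter $\cU$ on $\N$, the set
\[\Big\{\mu\in K\ \Big|\ \mu\Big(\bigcup_{m\in S}F_m\Big)=1\text{ for all }S\in\cU\Big\}\]
is a closed face of $K_\beta$ containing $\lim_\cU\mu_{F_m}$. These $2^{2^{\aleph_0}}$ faces are disjoint and each has an extreme point. Since $\ell_\infty(X)$ has only $2^{2^{\aleph_0}}$ states, (3) follows.

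Finally, if $K^\infty_\beta=\emptyset$, then every KMS state is strongly continuous by \cite[Proposition 4.1]{BE}. By \eqref{EqDiv} its point masses are proportional to $w$, so there is at most one.
\end{proof}

\begin{remark}\label{RemFaithful}
Choose pairwise disjoint balls $B(x_j,j)$. For $S\subseteq\N$, the function $\sum_{j\in S}(1-d(\cdot,x_j)/j)_+$ is a Higson function. Letting $S$ run through an uncountable almost disjoint family gives uncountably many orthogonal nonzero positive functions on the Higson corona. So no state is faithful there.
\end{remark}

\section{Intermission: factor maps of simplices}

This section does not involve $X$. We start with two properties of Parovi\v cenko simplices.

\begin{proposition}\label{PropParo}
A Parovi\v cenko simplex has no nonempty direct summand whose set of extreme points is closed. Under CH, any two Parovi\v cenko simplices are affinely homeomorphic.
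\end{proposition}

\begin{proof}
Suppose $K'$ is such a summand of $K$, and let $S$ be a metrizable simplex whose extreme points do not form a closed set. If $K'\neq K$, the affine map equal to $1$ on $K'$ and to $0$ on the complementary face is a factor map $K\to[0,1]$. Apply (P2) to the cone over $S$, mapped onto $[0,1]$ with $S$ as the fibre over $1$. If $K'=K$, apply (P2) to the map from $S$ to a point. Either way we get a factor map $K'\to S$. It sends a compact set onto the set of extreme points of $S$, a contradiction.

Now let $K_1$ and $K_2$ be Parovi\v cenko simplices. Call a subspace of $A(K_i)$ \emph{good} if it equals $\{\psi\circ\pi\mid\psi\in A(M)\}$ for a factor map $\pi$ onto a metrizable simplex $M$. Under a continuous affine surjection every extreme point has an extreme preimage, so an inclusion of good subspaces is induced by a factor map. An inverse limit of simplices is a simplex, and a point all of whose coordinates are extreme is extreme. Hence the closed union of a countable chain of good subspaces is good.

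By (P1) and (P2), a unital order isomorphism between good subspaces of $A(K_1)$ and $A(K_2)$ extends to another one whose domain, or range, contains any prescribed element. Under CH, a back-and-forth construction of length $\omega_1$, starting from the constants, gives a unital order isomorphism $A(K_1)\to A(K_2)$. Its adjoint is the desired affine homeomorphism.
\end{proof}

For a finite set $V$, let $\Delta(V)$ be the set of probability vectors on $V$. Given $p\in\Delta(V)$ and a \emph{stochastic map} $P\colon V\to\Delta(W)$, put
\[pP=\sum_vp(v)P(v)\quad\text{and}\quad(p\otimes P)(v,s)=p(v)P(v)(s).\]
Both operations are contractive in $p$. A stochastic map on one factor of a product is also regarded as a map on the product. A \emph{reverse of $P$ at $p$} is a stochastic map $P^*\colon W\to\Delta(V)$ with $(pP)(s)P^*(s)(v)=p(v)P(v)(s)$.

By Lazar and Lindenstrauss \cite[Theorem 5.2 and its corollary]{LL}, every metrizable simplex $M$ has a \emph{presentation}: continuous affine surjections $f_k\colon M\to\Delta(V_k)$ which together separate points, and stochastic maps $P_{kj}\colon V_k\to\Delta(V_j)$ with $f_j=f_kP_{kj}$ for $j\leq k$. Then $M$ is the inverse limit of the $\Delta(V_k)$. We may take $V_1$ to be a singleton, and we may pass to subsequences.

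For $v\in V_k$, pick $y_v\in M$ with $f_k(y_v)=[v]$. For $\psi\in A(M)$,
\begin{equation}\label{EqApprox}
\sum_{v\in V_k}f_k(y)(v)\psi(y_v)\to\psi(y)\quad\text{uniformly in }y\in M,
\end{equation}
since this holds for the dense set of $\psi$ which factor through some $f_j$. So every cluster point of the measures $\sum_vf_k(y)(v)[y_v]$ has barycentre $y$. If $y$ is extreme, these measures converge to $[y]$, and hence
\begin{equation}\label{EqExt}
\lim_{k\to\infty}\sum_{v\in V_k}f_k(y)(v)\,\|P_{kj}(v)-f_j(y)\|=0\quad\text{for all }j.
\end{equation}

The next lemma describes a factor map by finite data.

\begin{lemma}\label{LemPresent}
Let $\rho\colon L\to M$ be a factor map of metrizable simplices with presentations $(W_k,g_k,\tilde P_{kj})$ and $(V_k,f_k,P_{kj})$. Let $\eps\in(0,1)$ and $R\colon W_i\to\Delta(V_j)$ satisfy $\|g_i(y)R-f_j(\rho y)\|<\eps^2$ for all $y\in L$. For every sufficiently large $k$ and every $\eps'>0$, there are $l>i$, $R'\colon W_l\to\Delta(V_k)$ and $S\colon W_l\times V_k\to\Delta(W_i)$ such that
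\begin{enumerate}
\item $\|g_l(y)R'-f_k(\rho y)\|<\eps'$ for all $y\in L$,
\item $\|S(s,v)R-P_{kj}(v)\|\leq\eps$ for all $s\in W_l$ and $v\in V_k$, and
\item $\|(p\otimes R')S-p\tilde P_{li}\|\leq2\eps$ for all $p\in\Delta(W_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in L$, let $\psi_k(y)$ be the minimum of
\[\sum_{v\in V_k}\|t(v,\cdot)R-f_k(\rho y)(v)P_{kj}(v)\|\]
over all $t\in\Delta(V_k\times W_i)$ with marginals $f_k(\rho y)$ and $g_i(y)$. The function $\psi_k$ is convex. It is continuous, because a coupling can be adjusted to nearby marginals at small cost. Applying a reverse of $P_{k+1,k}$ at $f_{k+1}(\rho y)$ to the first coordinate of $t$ shows that $\psi_{k+1}\leq\psi_k$. If $y$ is extreme, so is $\rho y$, and the product coupling together with \eqref{EqExt} gives $\lim_k\psi_k(y)<\eps^2$. By (B), $\psi_k<\eps^2$ on $L$ for all large $k$.

Fix such a $k$. For $y\in L$, write a minimizer as $f_k(\rho y)\otimes S^y$. The set of $v$ with $\|S^y(v)R-P_{kj}(v)\|>\eps$ has $f_k(\rho y)$-mass at most $\eps$. For each such $v$, redefine $S^y(v)=g_i(y')$, where $y'\in L$ satisfies $f_k(\rho y')=[v]$. Now $\|S^y(v)R-P_{kj}(v)\|\leq\eps$ for all $v$, and $\|f_k(\rho y)S^y-g_i(y)\|\leq2\eps$.

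For $s\in W_l$, pick $y_s\in L$ with $g_l(y_s)=[s]$, and let $R'(s)=f_k(\rho y_s)$ and $S(s,v)=S^{y_s}(v)$. Then (2) and (3) hold, and (1) holds for large $l$ by \eqref{EqApprox}.
\end{proof}

\section{Divisible and indivisible F\o lner sequences}

We return to Assumption \ref{Ass} and suppose that $K\neq\emptyset$. An \emph{$\eta$-partition} of a finite set $F$ is a partition $\cG$ with
\[\max_{G\in\cG}w(G)\leq\eta w(F)\quad\text{and}\quad\sum_{G\in\cG}\partial G\leq\eta w(F).\]
By \eqref{EqCompare}, all F\o lner sequences are divisible if and only if the following holds.
\begin{itemize}
\item[(D)] For every $\eta>0$ there is $\delta>0$ such that every $\delta$-F\o lner set has an $\eta$-partition.
\end{itemize}

\subsection{The divisible case}
Our basic tool is that a local energy can be minimized for all KMS states at once. We will use that, for finite $F$,
\begin{equation}\label{EqEscape}
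\sum_{x\in F}w(x)Q^n(x,X\setminus F)=\sum_{x\notin F}w(x)Q^n(x,F)\leq n\,\partial F.
\end{equation}
Indeed, both sums are half the norm of $\chi_F-Q^n\chi_F$ in $\ell_1(X,w)$, on which $Q$ is a contraction.

\begin{lemma}\label{LemMin}
Let $Z$ be a compact metrizable space and let $e_\gamma\in\ell_\infty(X)$ for each $\gamma\in Z^X$. Suppose that $\gamma\mapsto e_\gamma(x)$ is lower semicontinuous for each $x$, and that there are $C$ and $n$ with $|e_\gamma-e_{\gamma'}|\leq CQ^n\chi_{\{\gamma\neq\gamma'\}}$ for all $\gamma,\gamma'$. Then there is $\gamma\in Z^X$ such that
\[\sum_Fe_\gamma w\leq\sum_Fe_{\gamma'}w+2Cn\,\partial F\]
for all finite $F$ and all $\gamma'$. In particular, $\mu(e_\gamma)\leq\mu(e_{\gamma'})$ for all $\mu\in K$ and all $\gamma'$.
\end{lemma}

\begin{proof}
Let finite sets $X_m$ increase to $X$, and let $\gamma_m$ minimize $\sum_{X_m}e_\gamma w$ on the compact space $Z^X$. For $F\subseteq X_m$, compare $\gamma_m$ with the map equal to $\gamma'$ on $F$ and to $\gamma_m$ elsewhere. By \eqref{EqEscape}, $\gamma_m$ satisfies the displayed inequality. By lower semicontinuity, so does any cluster point $\gamma$ of $(\gamma_m)_m$. The last claim follows from Lemma \ref{LemDual}(2).
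\end{proof}

We call such a $\gamma$ a \emph{minimizer}. Since $Q(x,x)\geq1/2$, the bound on $|e_\gamma-e_{\gamma'}|$ allows $e_\gamma$ to contain the term $b_\gamma$, as well as uniformly bounded terms depending only on $x$ and $\gamma(x)$. We write $\unif$ for the uniform probability on a finite set.

\begin{proposition}\label{PropGamma}
Assume {\rm(D)}. For every nonempty finite set $U$ and every $\eps>0$, there is $u\colon X\to U$ such that $\partial_\mu u<\eps$ and $\|\cL_\mu(u)-\unif\|<\eps$ for all $\mu\in K$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$, and let $\delta$ be given by (D) for $\eta=\eps^3/16$. We tile a finite set $F$ greedily. As long as the untiled part $R$ of $F$ is nonempty, the next tile is a set of least weight among the nonempty $H\subseteq R$ with $c(H,R\setminus H)\leq\eps w(H)$. The set $R$ itself qualifies, so this is possible. The resulting tiles satisfy
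\begin{equation}\label{EqTiles}
\sum_H\partial H\leq2\eps w(F)+\partial F.
\end{equation}
We claim that there are $n$ and $\lambda$, independent of $F$, such that every tile satisfies
\begin{equation}\label{EqLeave}
\|Q^n\chi_H\|_2^2\leq\eps w(H)+\lambda\sum_X(Q^{2n}\chi_H)aw,
\end{equation}
where the norm is that of $\ell_2(X,w)$.

Suppose that \eqref{EqLeave} fails for a tile $H$, chosen inside $R$. Put $g=Q^{2n}\chi_H$ and $G_t=\{g>t\}$. Then $0\leq g\leq1$, $\sum gw=w(H)$, $\sum_Hgw>\eps w(H)$ and $\sum gaw\leq w(H)/\lambda$. So, for $t\in[\eps/4,\eps/2]$,
\[w(G_t)\leq\frac{4w(H)}\eps,\qquad w(G_t\cap H)\geq\frac{\eps w(H)}2,\qquad\sum_{G_t}aw\leq\frac{4w(H)}{\eps\lambda}.\]
By the Cauchy--Schwarz inequality and the spectral theorem,
\begin{align*}
\int_0^12t\,\partial G_t\,dt&=\frac12\sum_{x,y}c(x,y)|g(x)^2-g(y)^2|\\
&\leq\sqrt2\,\|g\|_2\,\langle(1-Q)g,g\rangle^{1/2}\leq\frac{w(H)}{\sqrt n}.
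\end{align*}
Thus, if $n$ and $\lambda$ are large in terms of $\eps$ and $\delta$, some $t\in[\eps/4,\eps/2]$ has $D(G_t)<\delta w(G_t)$. A large finite subset $G$ of $G_t$ containing $G_t\cap H$ is then $\delta$-F\o lner. The pieces $G'$ of an $\eta$-partition of $G$ are lighter than $H$, and
\[\sum_{G'}\partial G'\leq\eps^2w(H)/4<\eps\sum_{G'}w(G'\cap R).\]
So some nonempty $G'\cap R$ qualified as a tile when $H$ was chosen. This contradiction proves the claim.

Now consider the energy
\[e_u=b_u+\sum_{i\in U}\big(Q^n\chi_{\{u=i\}}-1/|U|\big)^2\qquad(u\in U^X).\]
Give the tiles of $F$, and the set $X\setminus F$, independent uniform colours in $U$. The expected value of the second term of $e_u(x)$ is at most $\sum_HQ^n(x,H)^2+Q^n(x,X\setminus F)$. By \eqref{EqEscape}, \eqref{EqTiles} and \eqref{EqLeave}, some colouring $u'$ therefore satisfies
\[\sum_Fe_{u'}w\leq3\eps w(F)+C'D(F),\]
with $C'$ independent of $F$. A minimizer $u$ satisfies this inequality for all finite $F$, with a larger constant. Lemma \ref{LemDual}(2) and Jensen's inequality give
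\[\partial_\mu u+\sum_{i\in U}\big(\mu(u=i)-1/|U|\big)^2\leq\mu(e_u)\leq3\eps\quad\text{for all }\mu\in K.\]
As $\eps$ was arbitrary, the proposition follows.
\end{proof}

\subsection{The indivisible case}

\begin{proof}[Proof of Theorem \ref{ThmMain}(2)]
As (D) fails, there are $\eta>0$ and a F\o lner sequence $(E_j)_j$ none of whose terms has an $\eta$-partition. Consider all subsequences and all partitions $\cG_j$ of $E_j$ with $\sum_{G\in\cG_j}\partial G=o(w(E_j))$. By a diagonal argument, we can choose them so that $\sum_{G\in\cG_j}\mu_{E_j}(G)^2$ converges to the least possible value. For large $j$, some $F_j\in\cG_j$ has $w(F_j)>\eta w(E_j)$, and these sets form a F\o lner sequence. For each $s>0$ there is $\kappa_s>0$ such that, for all large $j$,
\begin{equation}\label{EqExpand}
c(G,F_j\setminus G)\geq\kappa_sw(F_j)\quad\text{if }G\subseteq F_j\text{ and }s\leq\mu_{F_j}(G)\leq1-s.
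\end{equation}
Otherwise, splitting $F_j$ along a subsequence would lower the limit by at least $2s(1-s)\eta^2$. Since $\mu_{F_j}(S)\to0$ for finite $S$, we can pass to a subsequence and discard parts of weight $o(w(F_j))$ to make the $F_j$ disjoint. Property \eqref{EqExpand} persists with other constants.

Let $\kappa=\kappa_{1/4}$, and drop finitely many terms so that \eqref{EqExpand} holds for $s=1/4$ and all $j$. Let $B_j\subseteq F_j$ be maximal subject to $\mu_{F_j}(B_j)\leq3/4$ and $c(B_j,F_j\setminus B_j)\leq\kappa w(B_j)$. Then $\mu_{F_j}(B_j)<1/4$ by \eqref{EqExpand}. Put $A_j=F_j\setminus B_j$ and $A=\bigcup_jA_j$. If $G\subseteq A_j$ and $w(G)\leq w(A_j)/2$, maximality gives $c(G,A_j\setminus G)\geq\kappa w(G)$. Hence, if $f\in\ell_\infty(X)$ is supported on $A$ and $\sum_{A_j}fw=0$ for all $j$, then for all finite $G\subseteq X$,
\[\Big|\sum_Gfw\Big|\leq\|f\|_\infty\sum_j\min\{w(A_j\cap G),w(A_j\setminus G)\}\leq\|f\|_\infty\,\partial G/\kappa.\]
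By Lemma \ref{LemDual}(2), every $\mu\in K$ vanishes on such $f$.

For a positive functional $\theta$ on $\ell_\infty/c_0$, define $\hat\theta\in\R_+K$ by $\hat\theta(f)=\theta((\mu_{F_j}(f))_j)$. For $\mu\in K$, define a positive functional on $\ell_\infty/c_0$ by
\[\theta_\mu((t_j)_j)=\mu\Big(\sum_jt_j\chi_{A_j}/\mu_{F_j}(A_j)\Big).\]
Then $\theta_{\hat\theta}=\theta$ for states $\theta$, and by the previous paragraph $\mu$ and $\hat\theta_\mu$ agree on functions supported on $A$.

We claim that $\hat\theta_\mu\leq\mu$. The functional $\nu=(\hat\theta_\mu-\mu)_+$ is reversible and $\nu(A)=0$. By \eqref{EqQ}, $\nu$ vanishes on the $r$-neighbourhood $A^r$ of $A$ for every $r$. Since $\nu\leq\hat\theta_\mu$, it suffices to show that $\lim_r\liminf_j\mu_{F_j}(A^r)=1$. Fix $s\in(0,1/4)$ and $R\in\N$ with $2^{-R}\leq\kappa_s/2$. For large $j$ and all $r$, \eqref{EqQ} and \eqref{EqExpand} show that
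\[\mu_{F_j}(A^r)\leq1-s\quad\text{implies}\quad\mu_{F_j}(A^{r+R})\geq\mu_{F_j}(A^r)+\kappa_s/2.\]
Iterating proves the claim.

So $\mu\mapsto\theta_\mu(1)$ is a continuous affine map $K\to[0,1]$. The decomposition $\mu=\hat\theta_\mu+(\mu-\hat\theta_\mu)$ shows that $K$ is the convex hull of its fibres over $1$ and $0$, and $\theta\mapsto\hat\theta$ identifies the first fibre with the state space of $\ell_\infty/c_0$. By Proposition \ref{PropParo}, $K$ is not a Parovi\v cenko simplex.
\end{proof}

\begin{remark}\label{RemMany}
Let $(i_k)_k$ take every value in $\N$ infinitely often, with $i_k\leq k$, and let $X=\bigcup_k\{4^k,4^k+i_k\}\subseteq\N$. Fix $p\in(0,1)$, and choose $h$ and $\beta$ so that $w(4^k)=p$ and $w(4^k+i_k)=1-p$. A nonprincipal ultrafilter $\cU$ on the indices $k$ gives two characters $\mu_\cU$ and $\mu'_\cU$ of $\ell_\infty(X)$. By \eqref{EqDiv}, the extreme points of $K^\infty_\beta$ are the states $p\mu_\cU+(1-p)\mu'_\cU$ with $\lim_\cU i_k<\infty$, and the states $\mu_\cU$ and $\mu'_\cU$ with $\lim_\cU i_k=\infty$. So nonextreme limits of extreme points exist, and each is a combination of two extreme points with coefficients $p$ and $1-p$. The simplex therefore remembers $\{p,1-p\}$.
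\end{remark}

\section{Lifting factor maps}

In this section $K\neq\emptyset$ and (D) holds. To prove (P2), we represent $\pi$ by a sequence of almost invariant partitions of $X$ which behaves like a Markov chain under every $\mu\in K$. We then refine these partitions, working downwards from infinity. Two lemmas prepare this construction.

\begin{lemma}\label{LemCode}
Let $\pi\colon K\to M$ be a factor map onto a metrizable simplex with presentation $(V_k,f_k,P_{kj})$, and let $0<\delta\leq\eps$. Let $A$ be a finite set, and let $\alpha\colon X\to A$ and $P\colon V_j\to\Delta(A)$ satisfy $\|\cL_\mu(\alpha)-f_j(\pi\mu)P\|<\eps$ for all $\mu\in K$. For every sufficiently large $k$ and every nonempty finite set $U$, there is $\alpha'\colon X\to V_k\times U$ such that, for all $\mu\in K$,
\begin{gather*}
\partial_\mu\alpha'<\delta,\qquad\|\cL_\mu(\alpha')-f_k(\pi\mu)\otimes\unif\|<\delta,\\
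\|\cL_\mu(\alpha',\alpha)-\cL_\mu(\alpha')\otimes(P_{kj}P)\|<2\eps.
\end{gather*}
\end{lemma}

\begin{proof}
Put $\lambda=\eps/\delta$. Consider triples $\mathbf t=(B,p,J)$, where $B$ is a finite set, $p\colon K\to\Delta(B)$ is continuous and affine, and $J\colon B\to\Delta(A)$. For $\gamma\colon X\to B$, let
\[\mathcal E_{\mathbf t}(\gamma,\mu)=\lambda\partial_\mu\gamma+\lambda\|\cL_\mu(\gamma)-p(\mu)\|+\|\cL_\mu(\gamma,\alpha)-p(\mu)\otimes J\|.\]
It suffices to find $\gamma$ with $\mathcal E_{\mathbf t}(\gamma,\cdot)<\eps$ on $K$ for the triple
\[\mathbf t_{k,U}=(V_k\times U,\ (f_k\circ\pi)\otimes\unif,\ P_{kj}P).\]

We first reduce to extreme points. Choose a bounded $\tilde p\colon X\to\R^B$ with $p(\mu)=\mu(\tilde p)$. Put
\[\phi_\gamma=\big(\lambda([\gamma]-\tilde p),\ [(\gamma,\alpha)]-\tilde p\otimes J\big)\quad\text{and}\quad e^n_\gamma=\lambda b_\gamma+\|Q^n\phi_\gamma\|.\]
The numbers $\mu(e^n_\gamma)$ decrease with $n$ and are at least $\mathcal E_{\mathbf t}(\gamma,\mu)$. If $\mu$ is extreme, they converge to this value by Lemma \ref{LemFixed}. Let $\gamma_n$ be a minimizer for $e^n$. The continuous affine functions $\mu\mapsto\mu(e^n_{\gamma_n})=\min_\gamma\mu(e^n_\gamma)$ decrease to an upper semicontinuous affine function $\psi_{\mathbf t}$, and
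\[\psi_{\mathbf t}(\mu)=\inf_\gamma\mathcal E_{\mathbf t}(\gamma,\mu)\quad\text{for extreme }\mu.\]
By (B), if $\psi_{\mathbf t}<\eps$, then some $\gamma_n$ has $\mathcal E_{\mathbf t}(\gamma_n,\cdot)<\eps$ on $K$.

Next, say that $\mathbf t'=(B',p',J')$ \emph{refines} $\mathbf t$ if there is $T\colon B'\to\Delta(B)$ with $p=p'T$ and $J'=TJ$. We claim that then $\psi_{\mathbf t'}\leq\psi_{\mathbf t}$. Fix an extreme $\mu$, a map $\gamma\colon X\to B$, and a reverse $T^*$ of $T$ at $p'(\mu)$. For a large finite set $U'$, choose $\theta\colon B\times U'\to B'$ such that each $\theta(b,\cdot)$ sends $\unif$ close to $T^*(b)$. Let $u\colon X\to U'$ come from Proposition \ref{PropGamma}, and put $\gamma'=\theta(\gamma,u)$. Then $\partial_\mu\gamma'\leq\partial_\mu\gamma+\partial_\mu u$. By \eqref{EqIndep}, $\cL_\mu(\gamma',\alpha)$ can be made arbitrarily close to the result of applying $T^*$ to the first coordinate of $\cL_\mu(\gamma,\alpha)$. This operation is a contraction which sends $p(\mu)\otimes J$ to $p'(\mu)\otimes J'$. Hence $\psi_{\mathbf t'}(\mu)\leq\mathcal E_{\mathbf t}(\gamma,\mu)$, which proves the claim at extreme points. Bauer's principle, applied to the functions $\mu\mapsto\psi_{\mathbf t'}(\mu)-\mu(e^n_{\gamma_n})$, extends it to $K$.

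Finally, let $\mathbf t_k=(V_k,f_k\circ\pi,P_{kj}P)$. Both $\mathbf t_{k+1}$ and $\mathbf t_{k,U}$ refine $\mathbf t_k$. Let $\mu$ be extreme. Proposition \ref{PropGamma} gives maps $\gamma\colon X\to V_k$ with $\partial_\mu\gamma$ arbitrarily small and law arbitrarily close to $f_k(\pi\mu)$. So \eqref{EqIndep} yields
\[\psi_{\mathbf t_k}(\mu)\leq\sum_{v\in V_k}f_k(\pi\mu)(v)\,\|\cL_\mu(\alpha)-P_{kj}(v)P\|.\]
Since $\pi\mu$ is extreme, \eqref{EqExt} shows that the right-hand side tends to $\|\cL_\mu(\alpha)-f_j(\pi\mu)P\|<\eps$. By (B), for large $k$ we have $\psi_{\mathbf t_{k,U}}\leq\psi_{\mathbf t_k}<\eps$ on $K$ for all $U$.
\end{proof}

The elements of $K$ are only finitely additive on $X$, so small boundaries for each term of a sequence $(\alpha_j)_j$ do not control the boundary of a tail $\alpha_{\geq j}=(\alpha_i)_{i\geq j}$. A small modification repairs this.

\begin{lemma}\label{LemTail}
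Let $\alpha_j\colon X\to A_j$, for $j\in\N$, be maps into finite sets with $\partial_\mu\alpha_j\leq\delta_j$ for all $\mu\in K$. There are $\gamma_j\colon X\to A_j$ such that, for all $j$ and all $\mu\in K$,
\[\partial_\mu\gamma_{\geq j}+\mu(\gamma_j\neq\alpha_j)\leq2^j\sum_{k\geq j}\delta_k.\]
\end{lemma}

\begin{proof}
Let $\gamma\colon X\to\prod_iA_i$ be a minimizer for the lower semicontinuous energy
\[e_\gamma=\sum_{i\geq1}2^{-i}\big(b_{\gamma_{\geq i}}+\chi_{\{\gamma_i\neq\alpha_i\}}\big).\]
Fix $j\leq l$ and put $s=\sum_{k\geq j}\delta_k$. Let $\gamma'_i$ be $\gamma_i$ for $i<j$, be $\alpha_i$ for $j\leq i\leq l$, and be constant for $i>l$. Consider the $\mu$-mean of the $i$-th bracket in $e_{\gamma'}$. For $i<j$ it exceeds that of $e_\gamma$ by at most $s$. For $j\leq i\leq l$ it is at most $s$, and for $i>l$ it is at most $1$. So $\mu(e_\gamma)\leq\mu(e_{\gamma'})$ gives
\[2^{-j}\big(\partial_\mu\gamma_{\geq j}+\mu(\gamma_j\neq\alpha_j)\big)\leq s+2^{-l}.\]
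Now let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(1)]
As $A(K)$ is a nonzero quotient of $\ell_\infty(X)$, it has cardinality $2^{\aleph_0}$.

For (P1), place the given functions in a separable closed unital subalgebra $C$ of $\ell_\infty(X)$ with $QC\subseteq C$. The $Q$-invariant states of $C$ form a metrizable simplex $M_C$, since the absolute value of an invariant functional is invariant. Let $\mu\in K$, and let $\nu$ be an invariant functional on $C$ with $0\leq\nu\leq\mu|_C$. Then $\nu=(\phi\mu)|_C$ for some $0\leq\phi\leq1$ in the closure of $C$ in $L_2(\mu)$. As $Q$ is self-adjoint and preserves this closure, $Q\phi=\phi$. By Lemma \ref{LemFixed}, $\{\mu|_C\mid\mu\in K\}$ is a closed face of $M_C$, hence a simplex, and restriction is a factor map onto it.

For (P2), let $\pi\colon K\to M$ and $\rho\colon L\to M$ be given. We write $p\approx_jq$ if $\|p-q\|\leq C2^{-j}$ for an absolute constant $C$. Stochastic maps are contractions, so a downward induction which makes an error of this kind at every level $i\geq j$ ends with an error of the same kind at level $j$.

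\medskip\noindent\emph{Step 1: coding $\pi$ and $\rho$.}
We choose subsequences of presentations of $M$ and $L$, relabelled as $(V_j,f_j,P_{kj})$ and $(W_j,g_j,\tilde P_{kj})$. Along with them we choose finite sets $U_j$, numbers $\eta_j>0$, and maps
\begin{gather*}
R_j\colon W_j\to\Delta(V_j),\qquad S_j\colon W_{j+1}\times V_{j+1}\to\Delta(W_j),\\
\alpha_j=(v_j,u_j)\colon X\to V_j\times U_j.
\end{gather*}
Put $\delta_j=8^{-j}\min\{1,\eta_1,\ldots,\eta_{j-2}\}$. The inductive hypotheses are that, for all $y\in L$ and $\mu\in K$,
\begin{gather*}
\|g_j(y)R_j-f_j(\rho y)\|<4^{-j},\\
\partial_\mu\alpha_j<\delta_j,\qquad\|\cL_\mu(\alpha_j)-f_j(\pi\mu)\otimes\unif\|<\delta_j.
\end{gather*}
Start with singletons $V_1$, $W_1$ and $U_1$. At stage $j$, take $V_{j+1}$ deep enough for Lemmas \ref{LemPresent} and \ref{LemCode}, with $\eps=2^{-j}$, $\delta=\delta_{j+1}$ and $P(v)=[v]\otimes\unif$. Lemma \ref{LemPresent} gives $W_{j+1}$, $R_{j+1}$ and $S_j$. Choose $U_{j+1}$ with $|U_{j+1}|\geq2^{j+1}|W_{j+1}|$, and let Lemma \ref{LemCode} give $\alpha_{j+1}$. Put $P'_j(v,u)=P_{j+1,j}(v)\otimes\unif$. Lemma \ref{LemMix}(2), applied to $\phi=[(\alpha_{j+1},\alpha_j)]-[\alpha_{j+1}]\otimes P_j'$, gives $\eta_j>0$ such that
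\begin{equation}\label{EqMarkovA}
\cL_\mu(\zeta,\alpha_{j+1},\alpha_j)\approx_j\cL_\mu(\zeta,\alpha_{j+1})\otimes P'_j
\end{equation}
whenever $\mu\in K$, $\zeta$ has finite range, and $\partial_\mu\zeta\leq\eta_j$.

Once the induction is complete, replace $(\alpha_j)_j$ by its modification from Lemma \ref{LemTail}. This changes $\alpha_j$ on a set of measure at most $2^{-j}$. So \eqref{EqMarkovA} still holds and, for all $\mu\in K$,
\begin{equation}\label{EqAlpha}
\cL_\mu(\alpha_j)\approx_jf_j(\pi\mu)\otimes\unif,\qquad\partial_\mu\alpha_{\geq j}\leq2^{-j},\qquad\partial_\mu\alpha_{\geq j+2}\leq\eta_j.
\end{equation}

\medskip\noindent\emph{Step 2: the recursion.}
For $p\in\Delta(W_j)$, let $R_j^*$ be a reverse of $R_j$ at $p$. By the choice of $U_j$, there is $\theta^p_j\colon V_j\times U_j\to W_j$ such that each $\theta_j^p(v,\cdot)$ sends $\unif$ to within $2^{-j}$ of $R^*_j(v)$. Consequently:
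\begin{itemize}
\item[($*$)] If $q\approx_jpR_j$, the map $(v,u)\mapsto(\theta^p_j(v,u),v)$ sends $q\otimes\unif$ to a vector $\approx_jp\otimes R_j$.
\end{itemize}
We look for maps $\gamma_j\colon X\to W_j$ which, with $\xi_j=(\gamma_j,v_j)$, satisfy
\begin{equation}\label{EqRec}
\gamma_j(x)=\theta_j^{S_j(\xi_{j+1}(x))}(\alpha_j(x)).
\end{equation}
Define $\Theta_j\colon W_{j+1}\times V_{j+1}\to\Delta(W_j\times V_j)$ by $\Theta_j(\xi)=S_j(\xi)\otimes R_j$. By Lemma \ref{LemPresent}(3),
\begin{equation}\label{EqTheta}
(p\otimes R_{j+1})\Theta_j\approx_j(p\tilde P_{j+1,j})\otimes R_j\quad\text{for all }p\in\Delta(W_{j+1}).
\end{equation}
Suppose that $\zeta$ has finite range and $\partial_\mu\zeta\leq\eta_j$. Suppose also that, outside a finite set, \eqref{EqRec} holds at level $j$ and $\gamma_{j+1}$ is a function of $(\zeta,\alpha_{j+1})$. Then \eqref{EqMarkovA}, Lemma \ref{LemPresent}(2) and ($*$) give
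\begin{equation}\label{EqMarkov}
\cL_\mu(\zeta,\xi_{j+1},\xi_j)\approx_j\cL_\mu(\zeta,\xi_{j+1})\otimes\Theta_j.
\end{equation}

\medskip\noindent\emph{Step 3: choosing a solution.}
Let $(j_m,s_m)_{m\geq1}$ list every pair $(j,s)$ with $s\in W_j$ infinitely often, with $j_m\leq m$. Pick $y_m\in L$ with $g_{j_m}(y_m)=[s_m]$, and $\mu_m\in K$ with $\pi\mu_m=\rho y_m$. Define a sequence $\gamma^m=(\gamma^m_j)_j$ as follows. For $j>m$ let $\gamma^m_j$ be constant, let $\gamma^m_m=\theta_m^{g_m(y_m)}(\alpha_m)$, and for $j<m$ use \eqref{EqRec}.

For each $j$, the tail $\gamma^m_{\geq j}$ is a function of $\alpha_{\geq j}$. By \eqref{EqAlpha} and ($*$), $\cL_{\mu_m}(\xi^m_m)\approx_mg_m(y_m)\otimes R_m$. Applying \eqref{EqMarkov} with $\zeta=\xi^m_{j+2}$, and then \eqref{EqTheta}, we get by downward induction that $\cL_{\mu_m}(\xi^m_j)\approx_jg_j(y_m)\otimes R_j$ for $j\leq m$. In particular,
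\[\mu_m(\gamma^m_{j_m}=s_m)\approx_{j_m}1.\]

Let $\gamma^0$ be a pointwise cluster point of $(\gamma^m)_m$. It satisfies \eqref{EqRec} at all levels, and $\gamma^0_{\geq j}$ is again a function of $\alpha_{\geq j}$. Apply Lemma \ref{LemDisjoint} to the states $\mu_m$ and the sets $\{\gamma^m_{j_m}=s_m\}$ to obtain $(F_m)_m$ and $\iota$. Define
\[\gamma_j(x)=\gamma_j^{\iota(x)}(x).\]
At each level, \eqref{EqRec} holds outside a finite set. The tail $\xi_{\geq j}$ is a function of $(\iota,\alpha_{\geq j})$, so $\partial_\mu\xi_{\geq j}\leq\partial_\mu\alpha_{\geq j}$ for all $\mu\in K$. Taking cluster points of $\mu_{F_m}$ along the indices with $(j_m,s_m)=(j,s)$, we also get:
\begin{itemize}
\item[($**$)] For all $j$ and $s\in W_j$, there is $\mu\in K$ with $\cL_\mu(\gamma_j)\approx_j[s]$.
\end{itemize}

\medskip\noindent\emph{Step 4: the lift.}
Let $\mu\in K$ and $j<k$. We may apply \eqref{EqMarkov} with $\zeta=(\xi_{j+2},\ldots,\xi_{k+1})$. Every value of $\Theta_j$ has the form $p\otimes R_j$, so this first gives
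\begin{equation}\label{EqForm}
\cL_\mu(\xi_j)\approx_j\cL_\mu(\gamma_j)\otimes R_j\quad\text{for all }j.
\end{equation}
It also shows that, up to $\approx_j$, the law $\cL_\mu(\gamma_k,\xi_j)$ arises from $\cL_\mu(\gamma_k,\xi_{j+1})$ by applying $\Theta_j$ to the second coordinate. Starting from \eqref{EqForm} at level $k$ and using \eqref{EqTheta}, downward induction gives
\[\cL_\mu(\gamma_k,\xi_j)\approx_j\sum_{s\in W_k}\mu(\gamma_k=s)\,[s]\otimes\big(\tilde P_{kj}(s)\otimes R_j\big).\]
Therefore
\begin{equation}\label{EqJoint}
\cL_\mu(\gamma_k,\gamma_j)\approx_j\cL_\mu(\gamma_k)\otimes\tilde P_{kj}.
\end{equation}
In particular, for each $i$ the sequence $(\cL_\mu(\gamma_k)\tilde P_{ki})_k$ is Cauchy, uniformly in $\mu$. The limits are compatible. They are thus the coordinates $g_i(\tilde\pi\mu)$ of a continuous affine map $\tilde\pi\colon K\to L$, and
\[g_j(\tilde\pi\mu)\approx_j\cL_\mu(\gamma_j).\]

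By \eqref{EqForm} and \eqref{EqAlpha},
\[f_j(\rho\tilde\pi\mu)\approx_j\cL_\mu(\gamma_j)R_j\approx_j\cL_\mu(v_j)\approx_jf_j(\pi\mu).\]
The distance between the outer terms is nondecreasing in $j$, so $\rho\circ\tilde\pi=\pi$. By ($**$) and convexity, for each $y\in L$ there are $\nu_j\in K$ with $g_j(\tilde\pi\nu_j)\approx_jg_j(y)$. Then $\tilde\pi\nu_j\to y$, so $\tilde\pi$ is onto.

It remains to show that $y=\tilde\pi\mu$ is extreme if $\mu$ is. Since $\partial_\mu\gamma_k\to0$, comparing \eqref{EqIndep} with \eqref{EqJoint} gives
\[\limsup_k\sum_{s\in W_k}g_k(y)(s)\,\|\tilde P_{kj}(s)-g_j(y)\|\leq C2^{-j}.\]
If $y=(y'+y'')/2$, then $g_k(y')\leq2g_k(y)$ and $g_j(y')=g_k(y')\tilde P_{kj}$. Hence $\|g_j(y')-g_j(y)\|\leq2C2^{-j}$ for all $j$, and so $y'=y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorCH}]
The simplex $\fB$ is $K^\infty_0$ for $X=\N$. A F\o lner sequence there has $|F_j|\to\infty$, and cutting $F_j$ into consecutive pieces of about $|F_j|^{1/2}$ points shows that it is divisible. So $\fB$ is a Parovi\v cenko simplex. Now apply Theorems \ref{ThmCount} and \ref{ThmMain} and Proposition \ref{PropParo}.
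\end{proof}

\section{Applications: graphs, groups and branching trees}

\subsection{Graphs and groups}

\begin{proof}[Proof of Theorem \ref{ThmGraphs}]
(1) Let $(F_j)_j$ be a F\o lner sequence. We first show that $\max_{x\in F_j}w(x)=o(w(F_j))$. Suppose that $x_j\in F_j$ and $w(x_j)\geq\eta w(F_j)$ along a subsequence, for some $\eta>0$. Then $d(x_j,x_0)\to\infty$ and, for each $r$, eventually $B(x_j,r)\subseteq F_j$. As $\beta\geq0$, the first $r$ points of a geodesic from $x_j$ to $x_0$ weigh at least $w(x_j)$ each. So $r\eta\leq1$ for all $r$, which is absurd.

Property A implies the metric sparsification property (\cite{CTWY,BNSWW,Sako}). That is, for all $\eps>0$ and $r\in\N$ there is $s$ such that every probability on $X$ gives mass at least $1-\eps$ to a union of sets of diameter at most $s$ lying at mutual distances greater than $r$. Apply this to $\mu_{F_j}$, and partition $F_j$ into its intersections with these sets and the remaining singletons. The pieces have weight $o(w(F_j))$ and, by \eqref{EqQ}, their boundaries add up to at most $(2^{-r}+2\eps)w(F_j)+\partial F_j$. So $(F_j)_j$ is divisible, and Theorem \ref{ThmMain} applies.

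(2) We may take $x_0$ to be the identity. Let $S_r$ be the sphere of radius $r$. Then $\frac1r\log|S_r|\to\omega$, and $|S_r|\geq e^{\omega r}$ by submultiplicativity. Right translations are partial translations, so every $\mu\in K_\beta$ satisfies
\[\mu\Big(x\mapsto\sum_{g\in S_r}e^{-\beta(|xg|-|x|)}\Big)=|S_r|.\]
If $|x|\geq r$, one term of this sum equals $e^{\beta r}$. Hence $K^\infty_\beta\neq\emptyset$ forces $e^{\beta r}\leq|S_r|$ for all $r$, that is, $\beta\leq\omega$. For $\beta>\omega$ the Gibbs state exists, and it is therefore the only KMS state.

A cluster point of the Gibbs states as $\beta\downarrow\omega$ lies in $K_\omega$. The point masses of any $\mu\in K_\omega$ are proportional to $e^{-\omega h}$, which is not summable, so they vanish. Thus $K_\omega=K_\omega^\infty\neq\emptyset$. The remaining claims follow from Theorem \ref{ThmCount} and from (1), as exact groups have property A.
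\end{proof}

\subsection{The trees $T_n$ for $n\geq2$}
On $T_n$ we take $\beta=\log(n)$, so $w(x)=n^{-|x|}$. By \cite[Theorem 1.12]{BE}, $\fB_n=K_\beta^\infty$ and the face over each branch is nonempty. Trees have property A, so Theorem \ref{ThmTrees}(1) follows from Theorem \ref{ThmGraphs}(1) and Proposition \ref{PropParo}.

\begin{proof}[Proof of Theorem \ref{ThmTrees}(2)]
Let $I_x\subseteq[0,1)$ be the $n$-adic interval coded by $x\in T_n$. Call $x$ and $x'$ \emph{$r$-close} if $||x|-|x'||\leq r$ and $\mathrm{dist}(I_x,I_{x'})\leq rn^{-\min\{|x|,|x'|\}}$. Each point is $r$-close to boundedly many others. We claim that every $\mu\in\fB_n$ satisfies \eqref{EqDiv} for all $\tau$ supported on $r$-close pairs with $\tau(x,x')/w(x)$ bounded.

Choose $l\geq r$ with $n^l>rn^r$. If $x$ and $x'$ are $r$-close and $|x|\geq l$, their initial segments of length $|x|-l$ code equal or adjacent intervals. Let $E_i$ consist of the words shorter than $l+i$ and the words in which the $i$ letters before the last $l$ are all $1$ or all $n$. If $x\notin E_i$ or $x'\notin E_i$, it follows that $d(x,x')\leq2(l+i)+r$. So discarding the pairs at greater distance turns $\tau$ into a transport, and it changes $\dv\tau$ only on $E_i$, by an amount bounded independently of $i$. The words with a given ending of length $t$ have measure $n^{-t}$, so $\mu(E_i)=2n^{-i}\to0$. This proves the claim.

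The boxes $B_x=I_x\times[\,|x|\log(n),(|x|+1)\log(n))$ tile $[0,1)\times[0,\infty)$, and so do the analogous boxes $B_y$ for $y\in T_2$. After multiplying the weights by constants, $w(x)$ and $w(y)$ are the areas of these boxes. Let $\kappa(x,y)$ be the area of $B_x\cap B_y$, and define positive unital maps between $\ell_\infty(T_2)$ and $\ell_\infty(T_n)$ by
\[\Lambda f(x)=\sum_y\frac{\kappa(x,y)}{w(x)}f(y),\qquad\Lambda'f(y)=\sum_x\frac{\kappa(x,y)}{w(y)}f(x).\]
For a transport $\tau$ on $T_2$ and for $f\in\ell_\infty(T_n)$, we have $\Lambda(\dv\tau)=\dv\tilde\tau$ and $\Lambda\Lambda'f-f=\dv\tau_f$, where
\begin{align*}
\tilde\tau(x,x')&=\sum_{y,y'}\frac{\kappa(x,y)\kappa(x',y')}{w(y)w(y')}\tau(y,y'),\\
\tau_f(x,x')&=f(x')\sum_y\frac{\kappa(x,y)\kappa(x',y)}{w(y)}.
\end{align*}
If $\kappa(x,y)>0$, then $I_x$ meets $I_y$ and their lengths differ by a bounded factor. So the claim applies to $\tilde\tau$ and $\tau_f$. Hence $\mu\circ\Lambda\in\fB_2$ and $\mu\circ\Lambda\Lambda'=\mu$ for all $\mu\in\fB_n$. By symmetry, $\mu\mapsto\mu\circ\Lambda$ is an affine homeomorphism of $\fB_n$ onto $\fB_2$.
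\end{proof}

\subsection{Trees and Banach limits under forcing axioms}
We now assume OCA and $\mathrm{MA}_{\aleph_1}$, which are jointly consistent relative to ZFC (\cite{Tod}). We use three known results, the last of which holds in ZFC.

\begin{itemize}
\item[(F)] Farah \cite[Theorems 1.9.1 and 3.3.5]{Far}. Let $\mathcal I$ be a nonpathological analytic P-ideal on $\N$, for example $\{A\mid|A\cap F_j|/|F_j|\to0\}$ for disjoint nonempty finite sets $F_j$. Let $\Lambda\colon\cP(\N)\to\cP(\N)/\mathcal I$ be a Boolean homomorphism. Every uncountable almost disjoint family has a member $S_0$ for which there is a partial map $\phi$ from $\N$ to $\N$ such that $\phi^{-1}(S)$ represents $\Lambda(S)$ for all $S\subseteq S_0$.
\item[(DV)] De Bondt and Vignati \cite[Theorem 2.3]{DV}, in the case where the coordinates are fixed. Let $M_j$ be nonempty finite sets and $N_j$ separable metric spaces of uniformly bounded diameter. Let $\Psi\colon\prod_jM_j\to\prod_jN_j$ be such that $d(\Psi(p)_j,\Psi(q)_j)\to0$ along every infinite set on which $p$ and $q$ agree. Then there are $\psi_j\colon M_j\to N_j$ with $d(\Psi(p)_j,\psi_j(p_j))\to0$ for all $p$.
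\item[(KR)] Kalton and Roberts \cite[Theorem 4.1]{KR}. There is an absolute constant $C$ with the following property. If $H$ is finite and $\psi\colon\cP(H)\to\R$ satisfies $|\psi(A\cup B)-\psi(A)-\psi(B)|\leq\eps$ for all disjoint $A$ and $B$, then $\psi$ is uniformly within $C\eps$ of a signed measure.
\end{itemize}

We also need two elementary estimates. For a probability $\xi$ on a finite set, let $[0,\xi]$ be the set of measures between $0$ and $\xi$, with the $\ell_1$-distance.
\begin{itemize}
\item[(a)] If $m$ points carry mass at least $1-\eps/2$, then $\eps$-separated subsets of $[0,\xi]$ have at most $C_\eps^m$ elements, where $C_\eps$ depends only on $\eps$. This is the volume bound in $\ell_1^m$.
\item[(b)] If $p_1,\ldots,p_k\in[0,\theta]$ have sum at least $s$, there are at least $e^{s/(8\theta)}$ subsets of $\{1,\ldots,k\}$ whose pairwise symmetric differences have $p$-mass at least $s/4$. Indeed, by Hoeffding's inequality, an open ball of radius $s/4$ contains at most the proportion $e^{-s/(8\theta)}$ of all subsets.
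\end{itemize}

The proof below shows that an affine homeomorphism would match uniform measures on intervals with almost invariant measures on $T_n$. The point masses of the latter are spread over many orders of magnitude, and (a) and (b) detect this.

\begin{proof}[Proof of Theorem \ref{ThmTrees}(3)]
Suppose that $\Phi\colon\fB\to\fB_n$ is an affine homeomorphism. It extends to an isometric order isomorphism between the linear spans, which is weak$^*$-continuous on the positive cones. Below, $\cU$ ranges over the nonprincipal ultrafilters on $\N$. For a bounded sequence $(\eta_j)_j$ of measures we write $\eta_\cU=\lim_\cU\eta_j$, and for a sequence of sets $(Z_i)_i$ we write $Z_S=\bigcup_{i\in S}Z_i$.

\medskip\noindent\emph{Step 1: matching finite sets.}
We find disjoint intervals $F_j\subseteq\N$ with $|F_j|\to\infty$, and disjoint finite sets $H_j\subseteq T_n$, such that the Banach limits $\mu_\cU=\lim_\cU\mu_{F_j}$ satisfy
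\begin{equation}\label{EqMatch}
\Phi(\mu_\cU)(H_S)=1\quad\text{whenever }S\in\cU.
\end{equation}

The sets $Z_i=\{x\in T_n\mid i^2\leq|x|<(i+1)^2\}$ form a F\o lner sequence. The image of any $\nu\in\fB_n$ under $x\mapsto|x|$ is a Banach limit, so the boundary of $Z_S$ is $\nu$-null and $\chi_{Z_S}\nu\in\R_+\fB_n$. For $\mu\in\fB$, put $\mu^S=\Phi^{-1}(\chi_{Z_S}\Phi(\mu))$. Choose $f_S\in\ell_\infty$ with $\mu(f_S)=\Phi(\mu)(Z_S)$ for all $\mu\in\fB$. Then $\mu^S$ lies in the cone over the closed face where $f_S$ has mean $1$, and $\mu-\mu^S$ lies in the cone over the closed face where it has mean $0$. By Lemma \ref{LemMix}(1), applied to these two faces, the sets $A_k=\{Q^kf_S>1/2\}\subseteq\N$ satisfy
\begin{equation}\label{EqCentral}
\lim_k\sup_{\mu\in\fB}\|\chi_{A_k}\mu-\mu^S\|=0.
\end{equation}

Fix an almost disjoint family $\mathcal A$ of $\aleph_1$ infinite sets. For $S\in\mathcal A$, some Banach limit gives $f_S$ mean $1$. So there are arbitrarily long and arbitrarily distant intervals on which the average of $f_S$ is as close to $1$ as we like. Applying $\mathrm{MA}_{\aleph_1}$ to the countable poset of finite sequences of intervals, we get successive intervals $F_j$ with $|F_j|\geq j$ and $\limsup_j\mu_{F_j}(f_S)=1$ for all $S\in\mathcal A$.

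Let $\mathcal I=\{A\mid\mu_{F_j}(A)\to0\}$. The pseudometric $\limsup_j\mu_{F_j}(A\triangle B)$ on $\cP(\N)$ is complete, by diagonalization. So \eqref{EqCentral} gives for each $S$ a set $\Lambda(S)$, unique modulo $\mathcal I$, with $\chi_{\Lambda(S)}\mu_\cU=(\mu_\cU)^S$ for all $\cU$. As $S\mapsto\mu^S$ is additive and $\mu^\N=\mu$, the map $\Lambda$ is a Boolean homomorphism into $\cP(\N)/\mathcal I$. It vanishes on finite sets.

Take $S_0\in\mathcal A$ and $\phi$ from (F). Then $\limsup_j\mu_{F_j}(\phi^{-1}(S_0))=1$, while $\mu_{F_j}(\phi^{-1}(J))\to0$ for finite $J\subseteq S_0$. After passing to a subsequence of $(F_j)_j$, there are therefore disjoint nonempty finite sets $J_j\subseteq S_0$ with $\mu_{F_j}(\phi^{-1}(J_j))\to1$. The sets $H_j=Z_{J_j}$ satisfy \eqref{EqMatch}.

\medskip\noindent\emph{Step 2: matching measures.}
Call a bounded sequence of positive measures $\eta_j$ on $F_j$ (respectively, on $H_j$) \emph{admissible} if every $\eta_\cU$ lies in $\R_+\fB$ (respectively, in $\R_+\fB_n$). The supports being disjoint, $\|\eta_\cU-\tilde\eta_\cU\|=\lim_\cU\|\eta_j-\tilde\eta_j\|$ for any two such sequences.

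Let $\eta$ be admissible on $(F_j)_j$, and suppose that $\Phi(\eta_\cU)$ is concentrated on $H_S$ whenever $S\in\cU$. We claim that there is an admissible $\eta'$ on $(H_j)_j$ with $\Phi(\eta_\cU)=\eta'_\cU$ for all $\cU$. For $A_j\subseteq H_j$, the function $\cU\mapsto\Phi(\eta_\cU)(\bigcup_jA_j)$ is continuous, so it is given by a bounded sequence of reals. Its values at ultrafilters containing $S$ depend only on $(A_j)_{j\in S}$. By (DV), there are $\psi_j\colon\cP(H_j)\to\R$ with
\[\Phi(\eta_\cU)\Big(\bigcup_jA_j\Big)=\lim_\cU\psi_j(A_j)\]
for all $\cU$ and all $(A_j)_j$. Since the sets are arbitrary, the additivity defect of $\psi_j$ tends to $0$. By (KR) we may take the $\psi_j$ to be signed measures. Their negative parts tend to $0$ in norm, so their positive parts form the required $\eta'$. The same claim holds for $\Phi^{-1}$.

By \eqref{EqMatch}, we obtain probabilities $\xi_j$ on $H_j$ with $\Phi(\mu_\cU)=\xi_\cU$. The claim then applies to every admissible $\eta\in\prod_j[0,\mu_{F_j}]$. As $\eta'_\cU\leq\xi_\cU$, we have $\|(\eta_j'-\xi_j)_+\|\to0$, so we may take $\eta'\in\prod_j[0,\xi_j]$. This yields the following principle.
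\begin{itemize}
\item[($\dagger$)] Let $M_j\subseteq[0,\mu_{F_j}]$ be nonempty finite $\eps$-separated sets such that all sequences in $\prod_jM_j$ are admissible. For large $j$, the set $[0,\xi_j]$ has an $\eps/2$-separated subset of size $|M_j|$. The same holds with $\mu_{F_j}$ and $\xi_j$ interchanged.
\end{itemize}
Indeed, $\Phi$ is isometric, so $\|\eta'_j-\tilde\eta'_j\|-\|\eta_j-\tilde\eta_j\|\to0$ for all $\eta,\tilde\eta\in\prod_jM_j$. Hence (DV) applies to $\eta\mapsto\eta'$, and the resulting maps $M_j\to[0,\xi_j]$ change distances by $o(1)$, uniformly.

\medskip\noindent\emph{Step 3: counting.}
Let $m_j$ be the least number of points which carry $\xi_j$-mass at least $15/16$. Let $l_j\to\infty$ be integers with $l_j\leq|F_j|$, and cut $F_j$ into intervals of lengths between $l_j$ and $2l_j$. Restrictions of $\mu_{F_j}$ to unions of these intervals form admissible sequences. By (b), ($\dagger$) and (a), we get $|F_j|/l_j=O(m_j)$. As $l_j$ may grow arbitrarily slowly,
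\begin{equation}\label{EqSize}
|F_j|=O(m_j).
\end{equation}

On the tree, a bounded sequence $\eta$ of positive measures on the sets $H_j$ is admissible if and only if
\begin{equation}\label{EqTreeAdm}
\sum_{x\in T_n}|\eta_j(x^\smallfrown y)-n^{-|y|}\eta_j(x)|\to0\quad\text{for all }y\in T_n,
\end{equation}
where $x^\smallfrown y$ is the concatenation. Necessity follows from \eqref{EqDiv} and the Schur property of $\ell_1$. For sufficiency the words with $|y|=1$ are enough, since any transport can be rerouted along edges without changing its divergence.

The $m_j-1$ heaviest points have total mass less than $15/16$, so the set $\{x\mid\xi_j(x)\leq1/m_j\}$ has mass at least $1/16$. Applying \eqref{EqTreeAdm} to its descendants $r$ generations down, we see that $\{x\mid\xi_j(x)\leq2n^{-r}/m_j\}$ has mass at least $1/16-o(1)$, for each $r$. Hence there are $\theta_j>0$ with $\theta_j\to0$ such that
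\[E_j=\{x\in H_j\mid\xi_j(x)\leq\theta_j/m_j\}\]
has mass at least $1/17$ for large $j$.

Now choose $l_j\to\infty$ with $n^{l_j}\theta_j\to0$. The levels in some residue class modulo $l_j$ have total $\xi_j$-mass at most $1/l_j$. Delete the edges which join these levels to their parents. This cuts $T_n$ into subtrees with at most $n^{l_j}$ vertices each. By \eqref{EqTreeAdm}, restrictions of $\xi_j$ to unions of these subtrees form admissible sequences. Apply (b) to the masses of the intersections of the subtrees with $E_j$. We obtain $1/68$-separated families of such restrictions, with at least
\[\exp\Big(\frac{m_j}{136\,n^{l_j}\theta_j}\Big)\]
elements. By ($\dagger$) and (a), this number is at most $C^{|F_j|}$ for a constant $C$ and all large $j$. Since $n^{l_j}\theta_j\to0$, this contradicts \eqref{EqSize}.
\end{proof}

\end{document}
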